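\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,shuffle}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Psh}{\mathcal{P}^{\mathrm{sh}}}
\newcommand{\Pst}{\mathcal{P}^{\mathrm{st}}}
\newcommand{\QB}{\QQ\langle\B\rangle}
\newcommand{\QBG}{\QQ\langle\B_G\rangle}
\newcommand{\ser}[1]{R\langle\langle #1\rangle\rangle}
\newcommand{\Gf}{\mathcal{G}^{f}}
\newcommand{\Gb}{\overline{\mathcal{G}}{}^{f}}
\newcommand{\Zf}{\mathcal{Z}^{f}}
\newcommand{\Zb}{\overline{\mathcal{Z}}{}^{f}}
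\newcommand{\pb}{\overline{p}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\BM}{\operatorname{BM}}
\newcommand{\dmo}{\mathfrak{dm}_0}
\newcommand{\bmo}{\mathfrak{bm}_0}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\f}{\operatorname{f}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\swap}{\operatorname{swap}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tX}{\theta_\X^{\operatorname{anti}}}
\newcommand{\tY}{\theta_\Y}
\newcommand{\bst}{\ast_b}

\title[The projection onto formal multiple zeta values]{The projection of formal multiple Eisenstein series onto formal multiple zeta values: all levels and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burmester constructed a projection from the algebra $\Gf$ of formal multiple Eisenstein series onto the algebra of formal multiple zeta values. We extend it to Racinet's formal multiple zeta values for every finite abelian group, and we determine its kernel. In level one and modulo quasi-modular forms, we show that the projection is forced by the coproduct of Bachmann and Burmester: its kernel is the image of one derivation, and it is the only graded Hopf algebra surjection onto its target, up to automorphisms of the target. This follows from an alternative in the Lie algebra $\bmo$. A homogeneous element of weight at least two either comes from the double shuffle Lie algebra and commutes with the element of weight one, or it generates a free Lie algebra together with that element.
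\end{abstract}

\maketitle

\section{Introduction}

\noindent
For $N$-th roots of unity $\eta_1,\ldots,\eta_d$ and integers $k_1\geq2$, $k_2,\ldots,k_d\geq1$, the number
\[\zeta\binom{k_1,\ldots,k_d}{\eta_1,\ldots,\eta_d}=\sum_{n_1>\dots>n_d>0}\frac{\eta_1^{n_1}\cdots\eta_d^{n_d}}{n_1^{k_1}\cdots n_d^{k_d}}\]
is a \emph{multiple zeta value of level $N$}. Racinet (\cite{rac}) formulated the extended double shuffle relations among these numbers for any finite abelian group $G$ in place of $\mu_N$. Their solutions form an affine scheme $\DM^G$, whose coordinate ring $\Zf_G$ is the algebra of \emph{formal multiple zeta values}. We omit $G$ from the notation if it is trivial.

In level one, Burmester (\cite{bu}) and Bachmann and van Ittersum (\cite{bi}) introduced the algebra $\Gf$ of \emph{formal multiple Eisenstein series}. It is spanned by symbols $\f(w)$, where $w$ is a word in letters $b_0,b_1,b_2,\ldots$, subject to a quasi-shuffle product formula and to invariance under an involution $\tau$. The main result of \cite{bu} is a surjection $\Gf\to\Zf$ which models the limit $q\to1$. Its kernel was described in \cite[Theorem 1.1]{bi} by a list of words. As in \cite{bi}, we keep the divergent value $T=\zeta(1)$ as a variable, and so we work with a map $p:\Gf\to\Zf[T]$.

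More structure has been found since then. Bachmann and Kawamura (\cite{bka}) proved that the linearized space $\bmo$ of $\Gf$ is a Lie algebra. Burmester, K\"uhn and Schneps (\cite{bks}) proved that the linearization $\theta:\dmo\to\bmo$ of Burmester's map respects the Lie brackets. Bachmann and Burmester (\cite{bb}) constructed a coproduct $\Delta$ on
\[\Gb=\Gf/(\f(b_2),\f(b_4),\f(b_6)).\]
In these works the projection is given by a formula on words. We extend it to all levels, and we show that in level one it can be recovered from the coproduct.

\medskip\noindent
\textbf{Main results.} For each finite abelian group $G$ we define an algebra $\Gf_G$, which formalizes multiple $q$-zeta values of level $N$ if $G=\mu_N$. Certain words are called \emph{split}. In level one these are the products of a word in $b_0,b_1$ with a word in $b_1,b_2,\ldots$, in this order.

\begin{thm*}[Theorem \ref{all levels}]
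For every finite abelian group $G$, there is a surjective algebra morphism
\[p_G:\Gf_G\longrightarrow\Zf_G[T].\]
Its kernel is spanned by the classes of the words which are not split.
\end{thm*}

\noindent
For trivial $G$ this contains \cite[Theorem 7.4]{bu} and \cite[Theorem 1.1]{bi}, and our construction follows Burmester's. The remaining results are in level one and need a different method. The weight one part of $\bmo$ is spanned by $b_1$, and we set
\[\z=\QQ b_1\oplus\theta(\dmo).\]

\begin{thm*}[Theorem \ref{alternative}]
Let $A\in\bmo$ be homogeneous. If $A\in\z$, then $\{b_1,A\}=0$. If $A\notin\z$, then $b_1$ and $A$ freely generate a free Lie algebra, and so do $\psi$ and $\{b_1,A\}$ for every non-zero homogeneous $\psi\in\z$.
\end{thm*}

\noindent
Thus $\z$ is the centralizer of $b_1$, and any non-trivial Lie relation between $b_1$ and $A$ forces $A$ to lie in $\z$. The vanishing of $\{b_1,\z\}$ is the easy part, compare \cite[Section 2]{bks} for the ari bracket. We have not found the converse or the freeness in the literature.

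Put $\Zb=\Zf/(\zeta^f(2))$, and let $\pb:\Gb\to\Zb[T]$ be induced by $p$. Regarding $b_1$ as a linear form on $\Gb$, we obtain a derivation $\partial=(b_1\otimes\id-\id\otimes b_1)\circ\Delta$ of weight $-1$.

\begin{thm*}[Theorem \ref{exact}]
In every weight $k$, the sequence
\[\Gb_{k+1}\overset{\partial}{\longrightarrow}\Gb_k\overset{\pb}{\longrightarrow}\big(\Zb[T]\big)_k\longrightarrow0\]
is exact. Up to automorphisms of the target, $\pb$ is the only surjective morphism of graded Hopf algebras $\Gb\to\Zb[T]$.
\end{thm*}

\noindent
Up to a scalar, $\partial$ depends only on the graded Hopf algebra $\Gb$. So this Hopf algebra determines the formal multiple zeta values modulo $\zeta^f(2)$, without reference to words. Theorem \ref{full} gives a criterion which also covers $\zeta^f(2)\neq0$.

\medskip\noindent
\textbf{Structure of the paper.} Section \ref{sec racinet} recalls the scheme $\DM^G$. In Section \ref{sec formal} we define $\Gf_G$ and relate it to $q$-series, and in Section \ref{sec theta} we construct $p_G$. Section \ref{sec lie} collects what we need about $\bmo$. The alternative is proved in Section \ref{sec free}, and it is applied to the projection in Section \ref{sec cons}.

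\section{Racinet's approach to cyclotomic multiple zeta values}\label{sec racinet}

\noindent
We fix a finite abelian group $G$, written multiplicatively, and a commutative $\QQ$-algebra $R$ with unit. Consider the alphabets
\[\X_G=\{x_0\}\sqcup\{x_g\mid g\in G\},\qquad\Y_G=\{y_{k,g}\mid k\geq1,\ g\in G\},\]
and abbreviate $y_k=y_{k,1}$. The concatenation algebras $\ser{\X_G}$ and $\ser{\Y_G}$ are complete Hopf algebras. For the coproduct $\Delta_\shuffle$ of the first, all letters are primitive. The coproduct of the second is given by
\[\Delta_\ast(y_{k,g})=y_{k,g}\otimes1+1\otimes y_{k,g}+\sum_{i+j=k}\ \sum_{hh'=g}y_{i,h}\otimes y_{j,h'}.\]
Let $\Pi_\Y$ be the linear map which fixes $1$, kills the words ending in $x_0$, and satisfies
\[\Pi_\Y(x_0^{k_1-1}x_{g_1}\cdots x_0^{k_d-1}x_{g_d})=y_{k_1,g_1}y_{k_2,g_2/g_1}\cdots y_{k_d,g_d/g_{d-1}}.\]
We write $(\phi\mid w)$ for the coefficient of a word $w$ in a series $\phi$.

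\begin{defi}[\cite{rac}]
Let $\DM^G(R)$ be the set of grouplike $\phi\in\ser{\X_G}$ such that $(\phi\mid x_0)=(\phi\mid x_1)=0$ and
\[\phi_\ast=\exp\Big(\sum_{n\geq2}\frac{(-1)^{n-1}}{n}(\Pi_\Y(\phi)\mid y_n)\,y_1^n\Big)\Pi_\Y(\phi)\]
is grouplike for $\Delta_\ast$. We denote the coordinate ring of the affine scheme $\DM^G$ by $\Zf_G$.
\end{defi}

\noindent
We impose neither the distribution relations nor the relations of weight one. Adding them gives quotients of $\Zf_G$.

In the stuffle algebra, the words $y_1^n$ and $y_n$ multiply like the elementary symmetric functions and the power sums. So Newton's identities give, for every grouplike $\psi\in\ser{\Y_G}$,
\begin{equation}\label{newton}
\sum_{n\geq0}(\psi\mid y_1^n)z^n=\exp\Big(\sum_{n\geq1}\frac{(-1)^{n-1}}{n}(\psi\mid y_n)z^n\Big).
\end{equation}

\section{The algebra $\Gf_G$ and the affine scheme $\BM^G$}\label{sec formal}

\noindent
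Consider the alphabet
\[\B_G=\{b_0\}\sqcup\{b_{k,\chi,\eta}\mid k\geq1,\ \chi,\eta\in G\},\]
where $b_0$ has weight $1$ and $b_{k,\chi,\eta}$ has weight $k$. We abbreviate $b_k=b_{k,1,1}$. Let $\bst$ be the quasi-shuffle product (\cite{h}) on $\QBG$ with unit $1$ and
\[au\bst a'v=a(u\bst a'v)+a'(au\bst v)+(a\diamond a')(u\bst v)\]
for letters $a,a'$ and words $u,v$. Here $b_{k,\chi,\eta}\diamond b_{k',\chi,\eta'}=b_{k+k',\chi,\eta\eta'}$, and all other products $a\diamond a'$ are zero. The dual coproduct on $\ser{\B_G}$ is denoted by $\Delta_b$.

The words not starting with $b_0$ span a subalgebra $\QBG^0$. For such a word $w$, the product $b_0^{\bst n}\bst w$ is $n!\,b_0^nw$ plus words with fewer initial letters $b_0$. Hence $\QBG$ is the polynomial ring $\QBG^0[b_0]$. For
\begin{equation}\label{word}
w=b_{k_1,\chi_1,\eta_1}b_0^{m_1}\cdots b_{k_d,\chi_d,\eta_d}b_0^{m_d}
\end{equation}
put $\pi_i=\eta_1\cdots\eta_i$ and $\chi_{d+1}=1$, and define
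\[\tau(w)=b_{m_d+1,\pi_d,\chi_d/\chi_{d+1}}b_0^{k_d-1}\cdots b_{m_1+1,\pi_1,\chi_1/\chi_2}b_0^{k_1-1}.\]
The map $\tau$ exchanges $(k_i-1,\chi_i)$ with $(m_{d+1-i},\pi_{d+1-i})$, so it is an involution of $\QBG^0$.

\begin{defi}
Let $\Gf_G$ be the quotient of $(\QBG,\bst)$ by the ideal generated by $b_0$ and all $w-\tau(w)$, $w\in\QBG^0$. The class of $w$ is denoted by $\f(w)$.
\end{defi}

\noindent
Let $\Pi_0$ be the projection which kills the words starting with $b_0$. By taking generating series, we identify the algebra morphisms $\Gf_G\to R$ with the set
\[\BM^G(R)=\{\Phi\in\ser{\B_G}\text{ grouplike}\mid(\Phi\mid b_0)=0,\ \tau\Pi_0(\Phi)=\Pi_0(\Phi)\}.\]

The definition comes from the following $q$-series. Let $G=\mu_N$ and $h_\chi(z)=\chi z/(1-\chi z)$. Attach to the letters the functions $b_0(n)=1$ and $b_{k,\chi,\eta}(n)=\eta^nh_\chi(q^n)^k$, and set
\[\zeta_q(a_1\cdots a_l)=\sum_{n_1>\dots>n_l>0}a_1(n_1)\cdots a_l(n_l)\qquad(a_i\in\B_G,\ a_1\neq b_0).\]
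Let $F_k$ be the $\QQ(\mu_N)$-span of the series $\zeta_q(w)$ with $w$ of weight at most $k$.

\begin{prop}
The map $w\mapsto\zeta_q(w)$ induces a graded algebra morphism $\Gf_{\mu_N}\to\bigoplus_kF_k/F_{k-1}$.
\end{prop}

\begin{proof}
Nested sums multiply by the quasi-shuffle product in which two letters are merged by multiplying their functions. Merging with $b_0$ lowers the weight. So does merging two letters with $\chi\neq\chi'$, because $(\chi-\chi')h_\chi h_{\chi'}=\chi'h_\chi-\chi h_{\chi'}$. The remaining terms give $\bst$. For $w$ as in \eqref{word}, expanding in $q$ yields
\[\zeta_q(w)=\sum_{r_i,n_i\geq1}q^{\sum_{i\leq j}r_in_j}\prod_{i=1}^d\binom{r_i-1}{k_i-1}\chi_i^{r_i}\binom{n_i-1}{m_i}\pi_i^{n_i}.\]
Exchanging $r_i$ with $n_{d+1-i}$ shows that $\zeta_q(w)=\zeta_q(\tau(w))$.
\end{proof}

\section{Relation of the affine schemes $\DM^G$ and $\BM^G$}\label{sec theta}

\noindent
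We call $b_0$ and the $b_{1,\chi,1}$ \emph{shuffle letters}, and the $b_{k,1,\eta}$ \emph{stuffle letters}. Only $b_1$ is of both kinds. A word is \emph{split} if it has the form $uv$, where $u$ consists of shuffle letters and $v$ of stuffle letters. A series is \emph{split} if only split words occur in it.

Define an anti-morphism $\tX$ and a morphism $\tY$ of concatenation algebras by
\[\tX(x_0)=b_0,\qquad\tX(x_g)=b_{1,g,1},\qquad\tY(y_{k,g})=b_{k,1,g}.\]
Both are injective and respect the coproducts. Let $\rho$ be the endomorphism of $\ser{\B_G}$ which fixes the stuffle letters and kills all other letters. It respects $\Delta_b$ as well. The definition of $\tau$ gives
\begin{equation}\label{tau rules}
\Pi_0\circ\tX=\tau\circ\tY\circ\Pi_\Y,\qquad\tau(uv)=\tau(v)\tau(u),
\end{equation}
where $u\in\QBG^0$ consists of shuffle letters and $v$ of stuffle letters.

\begin{lem}\label{factor}
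Every split grouplike series $\Phi$ has a unique factorization $\Phi=\tX(\phi)\tY(\psi)$ with $\phi,\psi$ grouplike and $(\phi\mid x_1)=0$.
\end{lem}

\begin{proof}
In such a factorization $(\phi\mid x_1^n)=0$ for all $n\geq1$, so $\tY(\psi)=\rho(\Phi)$. This proves uniqueness. For existence, replace $\Phi$ by $\Phi\rho(\Phi)^{-1}$, which is again split and grouplike. Then $\rho(\Phi)=1$, and we must show that $\Phi$ involves only shuffle letters.

So let $v$ be a word in stuffle letters which is not a power of $b_1$, and let $u$ be a non-empty word in shuffle letters with last letter $a\neq b_1$. We prove $(\Phi\mid uv)=0$ by induction on the length of $v$. The letter $a$ does not merge with any stuffle letter, and a merged letter is never a shuffle letter. Hence the split words in $u\bst v$ are $uv$, which occurs once, and words $u'v'$ in which $v=b_1^ev'$ with $e\geq1$, and $u'$ is a word in shuffle letters ending in $a$. By induction,
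\[(\Phi\mid uv)=(\Phi\mid u\bst v)=(\Phi\mid u)(\Phi\mid v)=0.\qedhere\]
\end{proof}

\begin{prop}\label{theta}
The map
\[\theta(t,\phi)=\tX(\phi)\,e^{tb_1}\,\tY(\phi_\ast)\]
is a bijection from $R\times\DM^G(R)$ onto the set of split elements of $\BM^G(R)$.
\end{prop}

\begin{proof}
Let $\Phi=\tX(\phi)\tY(\psi)$ be as in Lemma \ref{factor}. Then $(\Phi\mid b_0)=(\phi\mid x_0)$. Put $P=\tY\Pi_\Y(\phi)$ and $Q=\tY(\psi)$. By \eqref{tau rules},
\[\Pi_0(\Phi)=\tau(P)Q,\qquad\tau\Pi_0(\Phi)=\tau(Q)P.\]
On words in stuffle letters, $\rho\circ\tau$ fixes the powers of $b_1$ and kills everything else. Thus $\rho\tau(P)=1$ and $\rho\tau(Q)=\Gamma(b_1)$, where $\Gamma(z)$ is the series \eqref{newton}. If $\Pi_0(\Phi)$ is $\tau$-invariant, then applying $\rho$ gives $Q=\Gamma(b_1)P$. Conversely, if $Q=C(b_1)P$ for any power series $C$, then $\tau(Q)P=\tau(P)C(b_1)P=\tau(P)Q$.

The equation $\psi=\Gamma(y_1)\Pi_\Y(\phi)$ implies $(\psi\mid y_n)=(\Pi_\Y(\phi)\mid y_n)$ for $n\geq2$. By \eqref{newton}, the series $\Pi_0(\Phi)$ is therefore $\tau$-invariant if and only if $\psi=e^{ty_1}\phi_\ast$ for some $t\in R$, and then $t=(\psi\mid y_1)$. As $e^{ty_1}$ is grouplike, the claim follows from Lemma \ref{factor}.
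\end{proof}

\noindent
Let $\phi^f\in\DM^G(\Zf_G)$ be the universal element.

\begin{thm}\label{all levels}
There is a surjective algebra morphism
\[p_G:\Gf_G\longrightarrow\Zf_G[T],\qquad\f(w)\longmapsto\big(\theta(T,\phi^f)\mid w\big).\]
Its kernel is spanned by the elements $\f(w)$ for which the word $w$ is not split.
\end{thm}

\begin{proof}
The split words span a subcoalgebra for $\Delta_b$, since their span is the product of two Hopf subalgebras. So the remaining words span an ideal for $\bst$. Let $J$ be its image in $\Gf_G$. Then $\Gf_G/J$ represents the functor of split elements of $\BM^G$. By Proposition \ref{theta} and Yoneda's Lemma, $p_G$ induces an isomorphism $\Gf_G/J\simeq\Zf_G[T]$.
\end{proof}

\noindent
If $w=b_{k_1,1,\eta_1}\cdots b_{k_d,1,\eta_d}$ with $k_1\geq2$, then $p_G(\f(w))$ is the formal counterpart of
\[\lim_{q\to1}(1-q)^{k_1+\dots+k_d}\zeta_q(w)=\zeta\binom{k_1,\ldots,k_d}{\eta_1,\ldots,\eta_d}.\]

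\section{The Lie algebra $\bmo$}\label{sec lie}

\noindent
From now on $G$ is trivial. We recall the bracket on $\bmo$ in the notation of \cite{bb}.

\subsection{Bimoulds.}
Let $\PP=\bigoplus_{r\geq0}\QQ[X_1,Y_1,\ldots,X_r,Y_r]$ be the space of polynomial bimoulds. We identify it with the graded dual of $\QB^0$ by attaching to a linear form $\varphi$ the bimould whose component of depth $r$ is
\[\sum_{k_i\geq1,\,m_i\geq0}\varphi(b_{k_1}b_0^{m_1}\cdots b_{k_r}b_0^{m_r})\prod_{i=1}^rX_i^{k_i-1}(Y_1+\dots+Y_i)^{m_i}.\]
The weight is the depth plus the degree, and \emph{homogeneous} always refers to the weight. The total degree in the $Y_i$, called the \emph{$Y$-degree}, counts the letters $b_0$. The involution $\tau$ corresponds to
\[\swap(A)_r\binom{X_1,\ldots,X_r}{Y_1,\ldots,Y_r}=A_r\binom{Y_1+\dots+Y_r,\ \ldots,\ Y_1+Y_2,\ Y_1}{X_r,\ X_{r-1}-X_r,\ \ldots,\ X_1-X_2},\]
which exchanges the $X$-degree and the $Y$-degree.

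Write $w_i=\binom{X_i}{Y_i}$. With the product $(AB)(w_1\cdots w_r)=\sum_iA(w_1\cdots w_i)B(w_{i+1}\cdots w_r)$, the space $\PP$ is the free associative algebra on the monomials of depth one. We regard it as a subalgebra of the concatenation algebra $\QB$ via
\[X_1^{k-1}Y_1^m\longmapsto[\cdots[[b_k,b_0],b_0],\ldots,b_0]\qquad(m\text{ brackets}).\]
Then multiplication by $Y_1+\dots+Y_r$ in depth $r$ becomes the map $[\,\cdot\,,b_0]$. Let $\Psh$ be the subalgebra of bimoulds independent of the $X_i$, and let $\Pst$ be the subalgebra of those independent of the $Y_i$. They consist of the elements of $\PP$ which involve only shuffle letters, respectively only stuffle letters. The span $\Psh\Pst$ of their products is the space of linear forms vanishing on all words which are not split.

Let $\g\subset\PP$ be the space of linear forms vanishing on $1$ and on all products $u\bst v$ of non-empty words. These are the \emph{alternil} bimoulds. The space $\g$ is graded by the weight and by the $Y$-degree. The component of lowest depth of a non-zero element of $\g$ is \emph{alternal}, that is, its sum over the shuffles of $w_1\cdots w_i$ and $w_{i+1}\cdots w_r$ vanishes for $0<i<r$ (see \cite[Section 2.1]{bks}). In particular, $b_1^n\in\g$ only for $n=1$.

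\subsection{The bracket.}
For $B\in\g$ put $B^{(t)}_{[i,j]}=B_{j-i+1}\binom{X_i-t,\ldots,X_j-t}{Y_i,\ldots,Y_j}$. Define $\lambda(B)$ by $\lambda(B)_0=0$, $\lambda(B)_1=-B_1$ and
\begin{equation}\label{lambda}
\lambda(B)_r=-B_r+\frac{\lambda(B)^{(0)}_{[2,r]}-\lambda(B)^{(X_1)}_{[2,r]}}{X_1}+\frac{B^{(0)}_{[1,r-1]}-B^{(X_r)}_{[1,r-1]}}{X_r}\qquad(r\geq2).
\end{equation}
Let $\kappa_B$ be the derivation of $\PP$ which sends a bimould $P$ of depth one to the bimould with components
\begin{equation}\label{kappa}
P\binom{X_r}{Y_1+\dots+Y_r}B^{(X_r)}_{[1,r-1]}+P\binom{X_1}{Y_1+\dots+Y_r}\lambda(B)^{(X_1)}_{[2,r]}\qquad(r\geq2).
\end{equation}

\begin{thm}[{\cite[Theorem A, Definition 3.2, Section 3.3]{bb}}]
There is a coproduct $\Delta$ which makes $(\QB^0,\bst)$ a connected graded Hopf algebra, with $\Gb$ as a quotient Hopf algebra. The dual product $\star$ on $\PP$ satisfies
\begin{equation}\label{star}
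B\star M=\kappa_B(M)+MB\qquad(B\in\g,\ M\in\PP).
\end{equation}
\end{thm}

\noindent
Hence $\g$ is a Lie algebra, graded by the weight and by the $Y$-degree, with the bracket
\begin{equation}\label{bracket}
\{B,A\}=B\star A-A\star B=\kappa_B(A)-\kappa_A(B)+[A,B].
\end{equation}
This is the uri bracket up to sign. We write $\ad_B=\{B,\,\cdot\,\}$. The elements of $\g$ which factor through $\Gb$ form the Lie subalgebra $\bmo$, and they are swap invariant. By the Milnor--Moore theorem, the graded duals of $\QB^0$ and $\Gb$ are $\U(\g)$ and $\U(\bmo)$.

For $B\in\g\cap\Psh$, let $d_B$ be the derivation of $\QB$ given by
\[d_B(b_0)=[b_0,B],\qquad d_B(b_k)=0\quad(k\geq1).\]

\begin{lem}\label{dB}
For $B\in\g\cap\Psh$, $A\in\g$ and $M\in\PP$, we have
\[B\star M=d_B(M)+BM,\qquad\{B,A\}=d_B(A)-\kappa_A(B),\qquad\{b_1,B\}=0.\]
\end{lem}

\begin{proof}
Equation \eqref{lambda} gives $\lambda(B)=-B$. So by \eqref{kappa}, $\kappa_B$ is the restriction of the derivation with $b_0\mapsto0$ and $b_k\mapsto[B,b_k]$ for $k\geq1$. Hence $d_B(M)=\kappa_B(M)+[M,B]$, which proves the first two formulas. The third follows from $d_B(b_1)=0$ and $\kappa_{b_1}(B)=0$.
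\end{proof}

\subsection{The subspace $\z$.}
Since $\zeta^f(4)$ and $\zeta^f(6)$ are multiples of $\zeta^f(2)$ (\cite[Remark 7.3]{bu}), the map $p$ induces a surjection $\pb:\Gb\to\Zb[T]$. Its kernel is the image of $\ker p$. Let $\z$ be the space of elements of $\bmo$ which factor through $\pb$. Applying Proposition \ref{theta} to the ring of dual numbers gives $\z=\QQ b_1\oplus\theta(\dmo)$, where $\theta(\psi)=\tX(\psi)+\tY(\psi_\ast)$ and $\psi_\ast$ is the linearization of $\phi_\ast$.

\begin{prop}\label{z}
We have $\z=\bmo\cap(\Psh+\Pst)$ and $\{b_1,\z\}=0$.
\end{prop}

\begin{proof}
The formula for $\theta$ gives one inclusion. The other holds by Theorem \ref{all levels}, because $\Psh+\Pst\subset\Psh\Pst$. Let $A\in\z$ have weight $k$. Its components of positive $Y$-degree lie in $\g\cap\Psh$, so they commute with $b_1$. Thus $\{b_1,A\}\in\bmo$ has $Y$-degree zero, and by swap invariance it has $X$-degree zero. It is therefore a multiple of $b_1^{k+1}$ lying in $\g$, and so it vanishes.
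\end{proof}

\section{Free subalgebras of $\bmo$}\label{sec free}

\noindent
We translate all variables $X_i$ by a parameter $s$. On the leading coefficients in $s$, the bracket \eqref{bracket} becomes an ordinary commutator, and freeness can then be read off from leading words.

A family in $\g$ is called \emph{free} if it freely generates a free Lie algebra. We use two standard facts.
\begin{itemize}
\item[(F1)] If the components of highest $Y$-degree of the members of a family are free, then the family is free. Indeed, the part of highest $Y$-degree of a relation is a relation among these components.
\item[(F2)] Let $J\neq\emptyset$. If the elements $\ad_B^i(A_j)$, $i\geq0$, $j\in J$, are free, then $B$ and the $A_j$ form a free family. Indeed, by Lazard elimination (\cite[Chapter 0]{re}), the ideal of relations has zero intersection with the ideal generated by the $A_j$, which has codimension one. So it is central in a non-abelian free Lie algebra, and hence zero.
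\end{itemize}

\subsection{Leading words.}
We order the words in $\B$ first by the number of letters $b_0$, then by the weight, and then lexicographically with $b_0<b_1<b_2<\cdots$. This order is compatible with concatenation. The \emph{leading word} of a non-zero element of $\QB$ is the largest word occurring in it. The monomial $\prod_iX_i^{k_i-1}Y_i^{m_i}$ has the leading word $b_{k_1}b_0^{m_1}\cdots b_{k_r}b_0^{m_r}$. So the leading word of an element of $\PP$ never starts with $b_0$.

\begin{lem}\label{leading}
Let $B\in\g\cap\Psh$ be non-zero, homogeneous and of a single $Y$-degree, with leading word $\beta$. Let $u\in\QB$ have the leading word $w'b_0w''$, where $w'$ does not contain $b_0$. Then $d_B(u)$ is non-zero and has the leading word $w'\beta b_0w''$.
\end{lem}

\begin{proof}
The word $\beta$ starts with $b_1$. So the leading word of $[b_0,B]$ is $\beta b_0$, and it starts with $b_1^ab_0$ for some $a\geq1$. Words without $b_0$ are killed by $d_B$. For a word $w$ containing $b_0$, let $\widehat w$ be obtained by inserting $\beta$ in front of the first $b_0$. Then $\widehat w$ is the leading word of $d_B(w)$, because differentiating a later letter leaves the first $b_0$ in its place.

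It remains to show that $w_1<w_2$ implies $\widehat w_1<\widehat w_2$. We may assume that $w_1$ and $w_2$ have the same weight and the same number of letters $b_0$. The claim is clear if they first differ before or after the first $b_0$ of $w_1$. Otherwise $w_1=vb_0\cdots$ and $w_2=vv'b_0\cdots$, where $v,v'$ do not contain $b_0$ and $v'$ is non-empty. After the prefix $v$, the word $\widehat w_1$ continues with $b_1^ab_0$, while $\widehat w_2$ continues with at least $a+1$ letters which are $\geq b_1$.
\end{proof}

\subsection{Symbols.}
For $A\in\PP$ write
\[A^s=A\binom{X_1+s,\ldots,X_r+s}{Y_1,\ldots,Y_r}=\sum_{n\geq0}A^{[n]}s^n.\]
If $A\neq0$, we call the degree $n$ of $A^s$ in $s$ the \emph{order} of $A$, and $A^{[n]}$ its \emph{symbol}. The map $A\mapsto A^{[1]}$ is dual to the concatenation derivation $b_k\mapsto kb_{k+1}$. This is also a derivation for $\bst$, since it is one for $\diamond$. Hence $A\in\g$ implies $A^{[n]}\in\g$ for all $n$.

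In \eqref{kappa}, the bimoulds $B$ and $\lambda(B)$ enter only through differences of the $X_i$. Therefore
\begin{equation}\label{translate}
\{B,A\}^s=\kappa_B(A^s)-\kappa_A(B^s)+[A^s,B^s].
\end{equation}
If $B\in\g\cap\Psh$, then $B^s=B$, and we obtain
\begin{equation}\label{coefficients}
\{B,A\}^{[n]}=d_B(A^{[n]})\qquad(n\geq1).
\end{equation}
A family of words is a \emph{code} if every product of its members determines the sequence of its factors. For example, this holds if no member is a prefix of another.

\begin{lem}\label{code}
Let $(A_i)$ be a family in $\g$ whose members have positive order. If the leading words of their symbols form a code, then the family is free.
\end{lem}

\begin{proof}
Suppose that $A$ and $B$ have order at most $m$ and $n$, where $m,n\geq1$. By \eqref{translate}, the order of $\{B,A\}$ is at most $m+n$, and $\{B,A\}^{[m+n]}=[A^{[m]},B^{[n]}]$.

Let $F$ be a non-zero Lie polynomial in variables indexed by $i$. Give the $i$-th variable the order of $A_i$ as its degree, and let $F'$ be the part of $F$ of highest degree, say $e$. The coefficient of $s^e$ in $F((A_i))^s$ is obtained by evaluating $F'$ at the symbols, with the opposite commutator as bracket. Distinct products of the symbols have distinct leading words, so the symbols freely generate a free associative algebra. Hence this coefficient is non-zero.
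\end{proof}

\noindent
The next lemma uses swap invariance to produce symbols which contain $b_0$. Let $A\in\bmo\setminus\z$ be homogeneous. By Proposition \ref{z}, some component of $A$ of positive $Y$-degree depends on the $X_i$. Let $A^\circ$ be the one of largest $Y$-degree with this property.

\begin{lem}\label{key}
The element $A^\circ$ has positive order.
\end{lem}

\begin{proof}
Write $A^{i,j}$ for the component of $A$ of $X$-degree $i$ and $Y$-degree $j$. Let $j\geq1$ be the $Y$-degree of $A^\circ$, and choose $i\geq1$ with $A^{i,j}\neq0$. For $j'>j$ we have $A^{j',i}=\swap(A^{i,j'})=0$. So $M=A^{j,i}=\swap(A^{i,j})$ is the part of lowest depth of the component of $A$ of $Y$-degree $i$. In particular, $M$ is alternal.

Suppose that $A^\circ$ has order zero. Then $A^{i,j}$ is invariant under simultaneous translation of the variables $X_l$, which means that $M$ is independent of $Y_1$. Alternality gives the usual antipode identity
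\[M(w_1\cdots w_r)=(-1)^{l-1}M\big(w_l\,(w_{l-1}\cdots w_1\shuffle w_{l+1}\cdots w_r)\big)\qquad(1\leq l\leq r).\]
Its right-hand side is independent of $Y_l$. So $M$ has $Y$-degree zero, which contradicts $i\geq1$.
\end{proof}

\subsection{The alternative.}

\begin{thm}\label{alternative}
Let $A\in\bmo$ be homogeneous. If $A\in\z$, then $\{b_1,A\}=0$. If $A\notin\z$, then
\begin{itemize}
\item[(i)] the pair $b_1,A$ is free,
\item[(ii)] the pair $\psi,\{b_1,A\}$ is free for every non-zero homogeneous $\psi\in\z$.
\end{itemize}
In particular, $\z$ is the centralizer of $b_1$ in $\bmo$.
\end{thm}

\begin{proof}
The first assertion is part of Proposition \ref{z}. Let $A\notin\z$ have weight $k$, so that $k\geq2$. In this proof we write $A_j=\ad_{b_1}^j(A)$ and $d=d_{b_1}$.

Let $u$ be the symbol of $A^\circ$. It has positive $Y$-degree, so its leading word has the form $w'b_0w''$ with no $b_0$ in $w'$. Let $B$ be as in Lemma \ref{leading}. By \eqref{coefficients} and Lemmas \ref{leading} and \ref{key}, the element
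\[C_{i,j}=\ad_B^i\ad_{b_1}^j(A^\circ)\]
is non-zero, has the same positive order as $A^\circ$, and has the symbol $d_B^id^j(u)$. The components of $A$ of larger $Y$-degree than $A^\circ$ lie in $\Psh$, so they commute with $b_1$. Hence, for $j\geq1$, the component of highest $Y$-degree of $A_j$ is $C_{0,j}$.

\smallskip
We first prove (ii). Take for $B$ the component of highest $Y$-degree of $\psi$. It lies in $\Psh$, by Proposition \ref{z} if its $Y$-degree is positive, and by swap invariance otherwise. The component of highest $Y$-degree of $\ad_\psi^i(A_1)$ is $C_{i,1}$. By Lemma \ref{leading}, the position of the first $b_0$ in the leading word of $d_B^id(u)$ strictly increases with $i$. So none of these words is a prefix of another. Now (ii) follows from Lemma \ref{code}, (F1) and (F2).

\smallskip
For (i), it suffices by (F2) to show that the family $(A_j)_{j\geq0}$ is free. We distinguish two cases.

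\smallskip
\emph{Case 1: the monomial $X_1^{k-1}$ of depth one occurs in $A$.} By swap invariance, the component of highest $Y$-degree of $A$ is a non-zero multiple $B$ of $Y_1^{k-1}$. Its leading word is $b_1b_0^{k-1}$. For $i\geq0$ and $j\geq1$, the component of highest $Y$-degree of $\ad_A^i(A_j)$ is $C_{i,j}$, whose symbol has the leading word
\[w'\,b_1^{i+j}\,b_0^{(k-1)i+1}\,w''.\]
None of these words starts with $b_0$. So in a product of them, the first maximal block of letters $b_0$ lies in the first factor. Its length determines $i$, and its position determines $i+j$. Hence the words form a code. By Lemma \ref{code}, (F1) and (F2), the family $(A_j)_{j\geq0}$ is free.

\smallskip
\emph{Case 2: this monomial does not occur in $A$.} Here we use the symbols of the elements $A_j$ themselves. Let $m$ be the order of $A$, and let $n$ be the largest integer such that $A^{[n]}$ contains $b_0$. By Lemma \ref{key}, we have $m\geq n\geq1$. Write the leading word of $A^{[n]}$ as $v'b_0v''$, with no $b_0$ in $v'$. By \eqref{coefficients} and Lemma \ref{leading}, each $A_j$ with $j\geq1$ has order $n$, and its symbol has the leading word $v'b_1^jb_0v''$. If $m=n$, this also holds for $j=0$. Then none of these words is a prefix of another, and Lemma \ref{code} applies.

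Suppose that $m>n$. Then the leading word $z$ of $A^{[m]}$ does not contain $b_0$. We claim that $z$ is not a power of $b_1$. Otherwise $A^{[m]}$ would be a multiple of $b_1^{k-m}$, as this is the smallest word of its weight without $b_0$. Since $A^{[m]}\in\g$, we would get $m=k-1$, and $X_1^{k-1}$ would occur in $A$. This proves the claim.

Now consider a product of the words $z$ and $v'b_1^jb_0v''$, $j\geq1$. If it does not contain $b_0$, it is a power of $z$. Otherwise the part before its first $b_0$ has the form $z^ev'b_1^j$. The number of letters different from $b_1$ in this part determines $e$, and then its length determines $j$. By induction the words form a code, and Lemma \ref{code} applies again.
\end{proof}

\section{Relation of the projection and the coproduct}\label{sec cons}

\noindent
For homogeneous $\psi\in\bmo$, consider the derivation
\[\partial_\psi=(\psi\otimes\id-\id\otimes\psi)\circ\Delta\]
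of $\Gb$. Its transpose is the adjoint action of $\psi$ on $\U(\bmo)$. We write $\partial=\partial_{b_1}$.

\begin{thm}\label{exact}
\leavevmode
\begin{itemize}
\item[(i)] The kernel of $\pb$ is the annihilator of $\U(\z)$. In particular, $\Zb[T]$ is a quotient Hopf algebra of $\Gb$.
\item[(ii)] For every non-zero homogeneous $\psi\in\z$, we have $\partial_\psi(\ker\pb)=\ker\pb$.
\item[(iii)] We have $\ker\pb=\partial(\Gb)$.
\item[(iv)] Every surjective morphism of graded Hopf algebras $\Gb\to\Zb[T]$ has the form $\alpha\circ\pb$, where $\alpha$ is an automorphism of $\Zb[T]$.
\end{itemize}
\end{thm}

\noindent
Part (i) is in substance known from \cite{rac} and \cite[Theorem 1.1]{bks}, which also identify the induced bracket on $\dmo$ with the usual one. We include a short proof.

\begin{proof}
(i) As a centralizer, $\z$ is a Lie subalgebra. Write $\psi\in\z$ as $B+S$, where $S$ is the component of $Y$-degree zero, so that $B\in\g\cap\Psh$. By Lemma \ref{dB}, the map $M\mapsto B\star M$ preserves $\Psh\Pst$. Moreover, $0=\{b_1,S\}=-\kappa_S(b_1)$. By \eqref{kappa}, the derivation $\kappa_S$ then kills $\Psh$ and preserves $\Pst$. So $M\mapsto S\star M$ preserves $\Psh\Pst$ as well.

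It follows that $\U(\z)\subset\Psh\Pst$, and hence $\U(\z)$ annihilates $\ker\pb$. On the other hand, $\z$ is dual to the space of indecomposables of $\Zb[T]$. So in each weight, the dimension of $\Zb[T]$ is at most that of $\Sym(\z)$, which equals that of $\U(\z)$. This proves (i).

(ii) By (i) and duality, we have to show that $\ad_\psi$ is injective on $\U(\bmo)/\U(\z)$. Let $A\in\bmo$ be homogeneous with $\{\psi,A\}\in\z$. Then
\[\{\psi,\{b_1,A\}\}=\{b_1,\{\psi,A\}\}=0,\]
and Theorem \ref{alternative} gives $A\in\z$. So $\ad_\psi$ is injective on $V=\bmo/\z$. It is then injective on $V\otimes V'$ for every graded $\z$-module $V'$, as one sees from the terms whose first factor has maximal weight.

Symmetrization identifies the $\z$-module $\U(\bmo)/\U(\z)$ with $\Sym(\bmo)/\Sym(\z)$. The latter has an increasing filtration with quotients $\Sym^n(V)\otimes\Sym(\z)$, $n\geq1$. Each of these embeds into a module $V\otimes V'$, and (ii) follows.

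(iii) Since $b_1$ is central in $\U(\z)$, we have $\partial(\Gb)\subset\ker\pb$. The other inclusion is (ii) for $\psi=b_1$.

(iv) Such a morphism is dual to an injective morphism of graded Lie algebras $\z\to\bmo$. It sends $b_1$ to a non-zero multiple of $b_1$. So its image centralizes $b_1$ and lies in $\z$. Comparing dimensions in each weight shows that it is an automorphism of $\z$.
\end{proof}

\begin{ex}
In $\Gb$, the formula for the coproduct in depth two (\cite[Example 3.3]{bb}) gives
\[\Delta(\f(b_2b_0b_1))=\f(b_2b_0b_1)\otimes1+\f(b_1)\otimes\f(b_2b_0)+1\otimes\f(b_2b_0b_1).\]
Together with a relation of weight three from \cite[Section 7]{bu}, we get
\[\partial(\f(b_2b_0b_1))=\f(b_2b_0)=\f(b_3)-\f(b_2b_1).\]
This element of the image of $\partial$ accounts for Euler's relation $\zeta^f(3)=\zeta^f(2,1)$.
\end{ex}

\noindent
Finally, we return to the whole algebra $\Gf$. The elements of $\BM(R)$ are characters of the Hopf algebra $\QB^0$, and so they are invertible for $\star$. If $(\phi\mid x_0x_1)\neq0$, then $\theta(t,\phi)$ does not commute with $b_1$, because $\{b_1,b_2-\frac12b_1^2\}=2[b_1,b_2]$. A weaker condition describes the image of $\theta$.

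\begin{thm}\label{full}
An element $\Phi\in\BM(R)$ lies in $\theta(R\times\DM(R))$ if and only if the linear form $\Phi^{-1}\star b_1\star\Phi$ vanishes on all words containing $b_0$.
\end{thm}

\begin{proof}
Let $H^{\mathrm{sh}}$ and $H^{\mathrm{st}}$ be the groups of $R$-valued characters obtained by exponentiating $\g\cap\Psh$ and $\g\cap\Pst$ with respect to $\star$. By \eqref{star} and induction on the weight, they consist of all characters whose bimoulds are independent of the $X_i$, respectively of the $Y_i$. By Lemma \ref{dB}, the group $H^{\mathrm{sh}}$ centralizes $b_1$, and $h\star h'=hh'$ for $h\in H^{\mathrm{sh}}$ and $h'\in H^{\mathrm{st}}$. In view of Lemma \ref{factor} and Proposition \ref{theta}, it suffices to show that a character $\Phi$ satisfies the condition of the theorem if and only if $\Phi\in H^{\mathrm{sh}}\star H^{\mathrm{st}}$.

The condition holds for $\Phi=1$. It is invariant under multiplication by $H^{\mathrm{sh}}$ on the left and by $H^{\mathrm{st}}$ on the right. This gives one direction.

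For the converse, let $\Phi=1+P+\cdots$ satisfy the condition, where $P\in\g\otimes R$ is the term of lowest positive weight. Let $C$ be the sum of the components of $P$ of positive $Y$-degree. Then $\{b_1,C\}=0$. By \eqref{coefficients} and Lemma \ref{leading}, we have $C^s=C$. So \eqref{lambda} gives $\lambda(C)=-C$, whence $\kappa_C(b_1)=[C,b_1]$ and
\[\kappa_{b_1}(C)=\{b_1,C\}=0.\]
Fix letters $a_1,\ldots,a_l\neq b_1$, and identify the word $b_1^{n_0}a_1b_1^{n_1}\cdots a_lb_1^{n_l}$ with the monomial $t_0^{n_0}\cdots t_l^{n_l}$. On the span of these words, $\kappa_{b_1}$ is multiplication by $\sum_{a_i\neq b_0}(t_{i-1}-t_i)$. This is injective unless all $a_i$ equal $b_0$. Hence $C\in\Psh\otimes R$. Multiplying $\Phi$ by $\exp_\star(-C)$ on the left and by $\exp_\star(C-P)$ on the right removes the term $P$. Repeating this in each weight shows that $\Phi\in H^{\mathrm{sh}}\star H^{\mathrm{st}}$.
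\end{proof}

\noindent
\textbf{Outlook.} Theorem \ref{alternative} suggests that $\z$ and any homogeneous $A\notin\z$ generate their free product. We have proved only the statements on two generators given there. We also do not decide whether $\pb$ has a section as a morphism of Hopf algebras. To extend Theorem \ref{exact} to $\Gf_G$, one would first need a coproduct in higher level.

\end{document}
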